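\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Typical proper colorings of odd discrete tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number and the typical structure of proper $q$-colorings of the torus $\Z_m^n$ as $n\to\infty$, for every fixed odd $m\ge3$ and every fixed $q\ge3$. Jenssen and Keevash did this for even $m$ and asked how far their results extend to odd $m$. Unless $(m,q)=(3,6)$, a typical coloring follows a pattern governed by one linear form $\pm x_1\pm\dots\pm x_n$, outside an exponentially small fraction of the vertices. For $(m,q)=(3,6)$, two different forms appear. For example, $\Z_3^n$ has
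\[
(1+o(1))\,18\cdot2^n\cdot2^{3^{n-1}}\exp\bigl(2(3/2)^{n-1}\bigr)
\]
proper $4$-colorings. The proof adapts Li's method of transferring cheap certificates into sparse containers, and combines it with a stability theorem for odd tori and the cluster expansion.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The \emph{discrete torus} $\Z_m^n$ is the graph on $(\Z/m\Z)^n$ in which two vertices are adjacent if they differ by $\pm1$ in one coordinate and agree in the others. For $m=2$ it is the hypercube $Q_n$. All colorings in this paper are proper, and $c_q(G)$ denotes the number of $q$-colorings of a graph $G$.

For even $m$, colorings of $\Z_m^n$ are well understood. Galvin~\cite{Galvin} proved that $c_3(Q_n)\sim6e\,2^{2^{n-1}}$, and Kahn and Park~\cite{KP4} proved that $c_4(Q_n)\sim6e\,2^{2^n}$. Engbers and Galvin~\cite{EG} showed that a typical coloring splits the colors into two nearly equal parts and uses, at most vertices, one part on each side of the bipartition. Jenssen and Keevash~\cite{JK} then obtained an asymptotic formula for $c_q(\Z_m^n)$ for all $q$ and all even $m$, as a main example of a theorem on weighted homomorphisms. Related results hold for the lattice $\Z^n$~\cite{PS} and for the middle layers of the hypercube~\cite{LMP}.

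All of these graphs are bipartite, and the proofs depend on it. This leads to the following question; see also the discussion in~\cite{AJ}.

\begin{question}[Jenssen--Keevash~\cite{JK}]
To what extent do the results for even $m$ extend to odd $m$?
\end{question}

Arras and Joos~\cite{AJ} took up the question for independent sets. They used the cluster expansion and isoperimetry to prove lower bounds on their number. We know of no earlier asymptotic formula for $c_q(\Z_m^n)$ with $m$ odd, apart from the elementary identity $c_3(\Z_3^n)=3\cdot2^n$.

\subsection{Main results}
We answer the question for colorings, for all odd $m$ and all $q$. Fix $m=2k+1\ge3$ and $q\ge3$ with $(m,q)\ne(3,3)$. Write $qk=jm+\rho$ with $0\le\rho<m$, and put
\[
\Pi:=\bigl(j^{m-\rho}(j+1)^\rho\bigr)^{m^{n-1}},\qquad
\delta:=1-\frac1{\lceil qk/m\rceil}.
\]
Then $j\ge1$ and $\delta\ge1/2$, and $\rho=0$ exactly when $m\mid q$.

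We begin with a benchmark. A \emph{pattern} is a sequence $A=(A_s)_{s\in\Z_m}$ of subsets of $[q]$ with $A_s\cap A_{s+1}=\varnothing$ for all $s$. It is \emph{dominant} if it maximizes $\prod_s|A_s|$, and $\cD$ is the set of dominant patterns. A \emph{slope} is an element of
\[
\Sigma:=\{\sigma\in\{\pm1\}^n:\sigma_n=1\}.
\]
The form $\sigma\cdot x\in\Z_m$ changes by $\pm1$ along every edge. Hence any choice of $f(x)\in A_{\sigma\cdot x}$ is a coloring. For $A\in\cD$ there are exactly $\Pi$ such choices; see Section~\ref{sec:notation}.

The corrections to this benchmark are the terms $L_1(A),L_2(A),\dots$ of a cluster expansion, as in~\cite{JK}. Each is an explicit finite sum, defined in Sections~\ref{sec:polymer} and~\ref{sec:model}. With $\ell_s=|A_s|$, $\theta_s=1-1/\ell_s$ and $p_s=q-\ell_s-\ell_{s+1}$, the first is
\begin{equation}\label{eq:L1}
L_1(A)=m^{n-1}\sum_{s\in\Z_m}\frac{p_{s-1}\theta_{s+1}^n+p_s\theta_{s-1}^n+(q-\ell_s-p_{s-1}-p_s)\theta_{s-1}^n\theta_{s+1}^n}{\ell_s}.
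\end{equation}
Put $\eps_r:=n^{4r+4}(m\delta^{r+1})^n$, and let $r_0$ be the least $r\ge1$ with $m\delta^{r+1}<1$. Thus $\eps_{r_0}$ is exponentially small.

\begin{theorem}\label{thm:count}
Let $m\ge3$ be odd and $q\ge3$, with $(m,q)\notin\{(3,3),(3,6)\}$. For every fixed $r\ge1$,
\[
c_q(\Z_m^n)=2^{n-1}\,\Pi\sum_{A\in\cD}\exp\bigl(L_1(A)+\dots+L_r(A)+O(\eps_r)\bigr).
\]
In particular, $r=r_0$ determines $c_q(\Z_m^n)$ up to a factor $1+e^{-\Omega(n)}$.

Moreover, for almost every $q$-coloring $f$ there are $\sigma\in\Sigma$ and $A\in\cD$ such that the set $\{x:f(x)\notin A_{\sigma\cdot x}\}$ has size $(1+o(1))L_1(A)=\Theta((m\delta)^n)$ and all its $2$-linked components have size at most $r_0$.
\end{theorem}

The pair $(3,6)$ is a true exception.

\begin{theorem}\label{thm:six}
We have
\[
c_6(\Z_3^n)\sim90\cdot4^n\cdot2^{3^n}\exp\bigl(2(3/2)^n\bigr).
\]
For almost every $6$-coloring $f$ there are distinct slopes $\sigma,\sigma'$ and a labeling $a_0,a_1,a_2,b_0,b_1,b_2$ of the colors such that $f(x)\in\{a_{\sigma\cdot x},b_{\sigma'\cdot x}\}$ for all but $(2+o(1))(3/2)^n$ vertices $x$.
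\end{theorem}

Here are some further cases in closed form.

\begin{corollary}\label{cor:examples}
As $n\to\infty$,
\begin{align*}
c_4(\Z_3^n)&\sim18\cdot2^n\cdot2^{3^{n-1}}\exp\bigl(2(3/2)^{n-1}\bigr),\\
c_5(\Z_3^n)&\sim45\cdot2^n\cdot4^{3^{n-1}}\exp\bigl(2(3/2)^{n}\bigr),\\
c_3(\Z_5^n)&\sim15\cdot2^n\cdot2^{5^{n-1}}\exp\Bigl((5/2)^{n-1}+\frac{n^2-3n-2}{10}\,(5/4)^n\Bigr).
\end{align*}
\end{corollary}

The combination of Sapozhenko's graph containers~\cite{Sap} with the cluster expansion goes back to Jenssen and Perkins~\cite{JP}. The main difficulty in a non-bipartite graph is to show that almost every configuration is close to some ground state. Li~\cite{Li} recently overcame this difficulty in Kneser graphs, by building cheap certificates in an auxiliary structure and transferring them into sparse containers for the original graph. We follow her approach, with small subtori as the auxiliary structure.

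\subsection{Notation and preliminaries}\label{sec:notation}
Constants, including implicit ones, may depend on $m$, $q$ and $r$ only. Unless stated otherwise, $n$ is sufficiently large. Write $G=\Z_m^n$ and $V=V(G)$, and put
\[
M:=m^n,\qquad \alpha:=kM/m.
\]
A \emph{line in direction $l$} is a set of $m$ vertices that differ only in coordinate $l$. A set is \emph{$h$-linked} if it becomes connected when all pairs at distance at most $h$ are joined. In $G$, two vertices have at most two common neighbors, and at most $4n^2$ other vertices lie within distance two of a given vertex.

We use two standard bounds. In a graph of maximum degree at most $\Delta$, at most $(e\Delta)^{a-1}$ connected sets of size $a$ contain a given vertex (see, e.g.,~\cite[Section~1.3]{Li}). For real $0<h\le u$, a set of size at most $u$ has at most $(eu/h)^h$ subsets of size at most $h$.

\medskip\noindent\textit{Odd cycles.}
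The maximum independent sets of the cycle $\Z_m$ are the $m$ translates of $P:=\{1,3,\dots,m-2\}$. Each translate has size $k$ and misses exactly one pair of consecutive elements, and this pair determines the translate. Every element outside a translate has a neighbor in it. The translates $P+c$ and $P+c'$ are disjoint if and only if $c-c'=\pm1$.

For a slope $\sigma$ and a \emph{shift} $c\in\Z_m$, the set
\[
J_{\sigma,c}:=\{x\in V:\sigma\cdot x\in P+c\}
\]
meets every line in a translate of $P$, so it is an independent set of the maximum size $\alpha$. If $\sigma\ne\sigma'$ and $x$ is uniform in $V$, then $(\sigma\cdot x,\sigma'\cdot x)$ is uniform in $\Z_m^2$, because $m$ is odd. It follows that
\begin{equation}\label{eq:sep}
|J_{\sigma,c}\setminus J_{\sigma',c'}|\ge M/(2m)\qquad\text{whenever }(\sigma,c)\ne(\sigma',c').
\end{equation}

\medskip\noindent\textit{Dominant patterns.}
Let $\beta:=\ln(1+1/j)<1$. By strict concavity there is $c_0>0$ with
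\begin{equation}\label{eq:concave}
\ln\ell\le\ln j+\beta(\ell-j)-c_0\mathbf 1_{\ell\notin\{j,j+1\}}\qquad(\ell\in[q]).
\end{equation}
A color lies in at most $k$ sets of a pattern, so $\prod_s|A_s|\le j^{m-\rho}(j+1)^\rho$. Equality holds exactly when every color lies in $k$ sets and all sizes are in $\{j,j+1\}$. It is attained by $A_s=\{i\in[q]:s\in P+i\}$. Indeed, $s\in P+i$ if and only if $ks\in\{ki+1,\dots,ki+k\}$ modulo $m$, and these $q$ intervals tile $qk$ consecutive integers.

\medskip\noindent\textit{Assignments and ground states.}
Let $H$ be the graph on $V\times[q]$ consisting of $q$ disjoint copies of $G$, one for each color. Neighborhoods $N(\cdot)$ of subsets of $V\times[q]$ are taken in $H$. An \emph{assignment} is a set $K\subseteq V\times[q]$. It has color sets $K_i=\{x:(x,i)\in K\}$, lists $K(x)=\{i:(x,i)\in K\}$, and list sizes $\ell_K(x)=|K(x)|$. It is \emph{proper} if it is independent in $H$. We identify a coloring $f$ with the proper assignment $\{(x,f(x)):x\in V\}$, and call the elements of $f\setminus K$ its \emph{defects} relative to $K$.

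Define the \emph{imbalance} of $K$ and, for proper $K$, its \emph{energy} by
\[
\iota(K):=\bigl|\{x:\ell_K(x)\notin\{j,j+1\}\}\bigr|,\qquad t(K):=q\alpha-|K|+\iota(K)\ge0.
\]
If $|K|=q\alpha$ and $\iota(K)=0$, then $\prod_x\ell_K(x)=\Pi$.

A \emph{ground state} is an assignment $J$ with $\iota(J)=0$ in which every $J_i$ has the form $J_{\sigma,c}$. Thus each color has its own slope and shift, and there are at most $(m2^n)^q$ ground states. In a ground state, $1-1/\ell_J(x)\le\delta$ for all $x$. We call $J$ \emph{aligned} if all colors have the same slope. The aligned ground states are the assignments $J(x)=A_{\sigma\cdot x}$, one for each $(\sigma,A)\in\Sigma\times\cD$. A \emph{full group} of $J$ is a set of $m$ colors with a common slope and $m$ different shifts.

\section{Proof overview and key lemmas}
\subsection{General strategy}
Set
\[
\xi:=n^{3/8},\qquad a_*:=Me^{-\xi/2}.
\]
The \emph{phase} of a ground state $J$ is the set $\cF_J$ of colorings with at most $a_*$ defects relative to $J$. The proof has three steps.

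\medskip\noindent\textbf{Step 1.} Show that almost every coloring lies in some phase.

\noindent\textbf{Step 2.} Count the colorings in each phase.

\noindent\textbf{Step 3.} Find the phases that dominate the total.
\medskip

For Step~1 we prove a stability theorem: a proper assignment at distance $\Omega(M)$ from every ground state has energy $\Omega(Mn^{-3/2})$. The Kleitman--Winston method~\cite{KW} produces $\exp(O(M\ln^2n/n))$ containers, which is too many for this saving to pay for. Li~\cite{Li} met the same kind of gap in Kneser graphs.

To close it, we cut $G$ into subtori of dimension about $\xi$ and record a nearest ground state in each. This record is very cheap. It is also accurate, since stability is used only in dimension $\xi$. Lemma~\ref{lem:transfer} then converts the record into sparse containers. Its division into a strongly expanding case and a sparse-container case follows~\cite[Section~4]{Li}. The same lemma controls the large polymers in Step~2.

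Step~3 is needed because, for $q>m$, most ground states are not aligned. Every ground state contains exactly $\Pi$ colorings, and the tie is broken by the defects.

\subsection{Key lemmas}

\begin{lemma}[Step 1: global phase selection]\label{lem:global}
At most $\Pi\exp(-\Omega(Me^{-\xi}))$ colorings lie in no phase.
\end{lemma}

Section~\ref{sec:model} attaches cluster terms $L_r(J)$ to every ground state $J$. For an aligned state they do not depend on the slope, since coordinate reflections are automorphisms of $G$. They are then the numbers $L_r(A)$.

\begin{lemma}[Step 2: counting within a fixed phase]\label{lem:local}
For every fixed $r\ge1$, uniformly over ground states $J$,
\[
|\cF_J|=\Pi\exp\bigl(L_1(J)+\dots+L_r(J)+O(\eps_r)\bigr).
\]
Moreover, if $L_1(J)=\Omega((m\delta)^n)$, then almost every $f\in\cF_J$ has $(1+o(1))L_1(J)$ defects, and their vertices form $2$-linked components of size at most $r_0$.
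\end{lemma}

\begin{lemma}[Step 3: comparing phases]\label{lem:compare}
Let $J$ be a ground state.
\begin{enumerate}
\item[(i)] If $J$ is aligned, then $L_1(J)$ is given by~\eqref{eq:L1} and is $\Theta((m\delta)^n)$.
\item[(ii)] If $m\nmid q$ and $J$ is not aligned, then $L_1(J^*)-L_1(J)=\Omega((m\delta)^n)$ for some aligned ground state $J^*$.
\item[(iii)] If $m\mid q$, then the colors split into full groups, and
\[
L_1(J)=\frac{qM}{mj}\bigl(2\delta^n+(k-1)\delta^{2n}\bigr).
\]
If also $J$ is not aligned, then $L_2(J^*)-L_2(J)=\Omega((m\delta^2)^n)$ for some aligned ground state $J^*$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:count} and~\ref{thm:six}}
We first bound the overlap of two phases $\cF_J$ and $\cF_{J'}$. A coloring in both has at most $2a_*$ elements outside $J\cap J'$, and these can be chosen in $e^{o(M)}$ ways. Every other vertex $x$ takes a color from $J(x)\cap J'(x)$. By~\eqref{eq:sep}, this is a proper subset of $J(x)$ for at least $M/(2m)$ vertices. Hence
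\[
|\cF_J\cap\cF_{J'}|\le e^{o(M)}(1-1/q)^{M/(2m)-2a_*}\,\Pi=\Pi e^{-\Omega(M)}.
\]
There are $2^{O(n)}$ phases, each of size at least $\Pi$. So Lemma~\ref{lem:global} gives
\begin{equation}\label{eq:sum}
c_q(G)=\bigl(1+O(e^{-\Omega(Me^{-\xi})})\bigr)\sum_J|\cF_J|,
\end{equation}
and almost every coloring lies in exactly one phase.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $J$ be a ground state that is not aligned, and let $J^*$ be given by Lemma~\ref{lem:compare}. If $m\nmid q$, then Lemma~\ref{lem:local} with $r=1$ gives
\[
|\cF_J|\le|\cF_{J^*}|\exp\bigl(-\Omega((m\delta)^n)\bigr),
\]
where $m\delta\ge3/2$. If $m\mid q$, then $q\ge2m$, since $J$ has at least two full groups. As $(m,q)\ne(3,6)$, we get $j\ge3$ and hence $m\delta^2\ge4/3$. Lemma~\ref{lem:local} with $r=2$ now gives
\[
|\cF_J|\le|\cF_{J^*}|\exp\bigl(-\Omega((m\delta^2)^n)\bigr).
\]
In both cases the $2^{O(n)}$ non-aligned states make up a fraction $\exp(-\Omega((4/3)^n))$ of the sum in~\eqref{eq:sum}. This fraction is $O(\eps_r)$ for every fixed $r$. Both assertions follow by applying Lemmas~\ref{lem:local} and~\ref{lem:compare}(i) to the $2^{n-1}|\cD|$ aligned states.
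\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Here $j=2$, $\delta=1/2$ and $\eps_1=o(1)$. By Lemmas~\ref{lem:local} and~\ref{lem:compare}(iii), every phase has size $(1+o(1))2^{3^n}\exp(2(3/2)^n)$. There are $90\cdot2^{n-1}$ aligned ground states. Any other ground state consists of two full groups with different slopes, and there are
\[
10\cdot6^2\cdot2^{n-1}(2^{n-1}-1)\sim90\cdot4^n
\]
of these. The theorem follows from~\eqref{eq:sum} and Lemma~\ref{lem:local}.
\end{proof}

\subsection{Organization}
Section~\ref{sec:containers} contains the stability theorem and the container lemmas, and Section~\ref{sec:global} proves Lemma~\ref{lem:global}. Section~\ref{sec:polymer} recalls the cluster expansion, which is used in Section~\ref{sec:local} to prove Lemma~\ref{lem:local}. Section~\ref{sec:compare} proves Lemma~\ref{lem:compare} and Corollary~\ref{cor:examples}.

\section{Stability and containers}\label{sec:containers}
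\subsection{Isoperimetry}
Both inequalities in this subsection are of a standard kind. We prove them in the form we need. The first is a consequence of Han's entropy inequality.

\begin{lemma}\label{lem:edge}
Let $\varnothing\ne S\subseteq\Z_m^d$.
\begin{enumerate}
\item[(i)] At least $\frac1m|S|\log_m(m^d/|S|)$ lines meet both $S$ and its complement.
\item[(ii)] There are at most $|S|\log_2|S|$ pairs $(x,l)$ such that $x\in S$ and the line through $x$ in direction $l$ contains another point of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_l(x)$ be the number of points of $S$ on the line through $x$ in direction $l$. Take $x$ uniform in $S$. The entropy of $x_l$ given all other coordinates is $\mathbb E\ln s_l(x)$, and this is at most its entropy given $x_1,\dots,x_{l-1}$. By the chain rule,
\[
\sum_{x\in S}\sum_l\ln s_l(x)\le|S|\ln|S|.
\]
This gives (ii). It also shows that at most $|S|\log_m|S|$ of the $d|S|$ pairs have $s_l(x)=m$. Each line accounts for at most $m$ of the remaining pairs, which gives (i).
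\end{proof}

Let $\partial R$ be the set of vertices outside $R$ with a neighbor in $R$. Sharp bounds on $|\partial R|$ in grids are due to Bollob\'as and Leader~\cite{BL}. The induction below is modeled on~\cite{Bobkov,CEK}.

\begin{lemma}\label{lem:vertex}
There is $c>0$ such that, for all $d\ge1$ and all $R\subseteq\Z_m^d$ with $0<|R|\le m^d/2$,
\[
|\partial R|\ge c|R|\sqrt{\ln(m^d/|R|)/d}.
\]
\end{lemma}
\begin{proof}
Let $\cU:[0,1]\to[0,1]$ be the Gaussian isoperimetric function. It is concave and symmetric about $1/2$, it vanishes at $0$ and $1$, and $\cU\cU''=-1$ on $(0,1)$. Also $\cU(p)=\Theta(p\sqrt{\ln(1/p)})$ for $0<p\le1/2$. We show by induction on $d$ that if $R$ has any density $p$, then $\partial R$ has density at least $c\,\cU(p)/\sqrt d$. This is clear for $d=1$ if $c\le1/m$, and it is trivial for $p\in\{0,1\}$.

Let $d\ge2$ and $0<p<1$. Let $p_a$ be the density of $R$ in the slice $x_d=a$, and put $\Delta=\max_a|p_{a+1}-p_a|$. In some slice $\partial R$ has density at least $\Delta$, so we may assume that $\Delta<mc\,\cU(p)/\sqrt d$. Since $\min\{p,1-p\}\ge m^{-d}$, for small $c$ we get
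\[
|p_a-p|\le m^2c\,\cU(p)/\sqrt d\le\tfrac12\min\{p,1-p\}.
\]
By concavity, $\cU\ge\cU(p)/2$ between $p$ and $p_a$, so $\cU''\ge-2/\cU(p)$ there. If $m^4c^2\le1/2$, then Taylor's theorem gives
\[
\frac1m\sum_a\cU(p_a)\ge\cU(p)\Bigl(1-\frac{m^4c^2}{d}\Bigr)\ge\cU(p)\sqrt{\frac{d-1}d}.
\]
Applying the induction hypothesis in each slice completes the proof.
\end{proof}

\subsection{Stability}
Define $\Phi(0):=0$ and
\[
\Phi(s):=s\Bigl(\frac{\ln(e^2qM/s)}n\Bigr)^{3/2}\qquad(0<s\le qM).
\]
The function $\Phi$ is increasing. It is subadditive, because $\Phi(s)/s$ is decreasing. Also $\Phi(s)\ge sn^{-3/2}$ and $\Phi(qM)=O(Mn^{-3/2})$.

\begin{lemma}\label{lem:onecolor}
Let $n\ge3$, and let $I\subseteq V$ be independent. Then $\alpha-|I|=\Omega(\Phi(|I\mathbin\triangle J_{\sigma,c}|))$ for some slope $\sigma$ and shift $c$.
\end{lemma}
\begin{proof}
Let $t=\alpha-|I|$, and write $V=Y\times\Z_m$ with $Y=\Z_m^{n-1}$. We may assume that $t\le|Y|/2$, since $\Phi=O(M)$. Call $y\in Y$ \emph{full} if $I$ has $k$ points above $y$. These points then form a translate $P+\varphi(y)$. At most $t$ points of $Y$ are not full. If $y$ and $y'$ are adjacent and full, then $\varphi(y)-\varphi(y')=\pm1$.

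Call a line of $Y$ \emph{clean} if all its points are full. In each direction at most $t$ lines are not clean. The $m$ increments of $\varphi$ around a clean line are $\pm1$ and sum to $0$ modulo $m$. Since $m$ is odd, they are all equal, and we call their common value the \emph{sign} of the line. Two adjacent parallel clean lines have the same sign. Otherwise the difference of $\varphi$ across them would change by $\pm2$ at each step, and so would vanish somewhere.

For $l\in[n-1]$, let $\epsilon_l$ be a most frequent sign in direction $l$, and let $R_l$ be the set of clean lines in direction $l$ with sign $-\epsilon_l$. Let $c$ be a most frequent value of $\psi(y):=\varphi(y)-\epsilon\cdot y$ on the full points. Let $S$ be the set of $y\in Y$ that are not full or have $\psi(y)\ne c$. Then $|S|\le(1-\frac1{2m})|Y|$. With $\sigma=(-\epsilon,1)$, the sets $I$ and $J_{\sigma,c}$ agree above $Y\setminus S$, so $|I\mathbin\triangle J_{\sigma,c}|\le m|S|$. We may assume that $S\ne\varnothing$. Put $\Lambda=\ln(e|Y|/|S|)$. Then $\Lambda=O(n)$ and $\ln(|Y|/|S|)=\Omega(\Lambda)$.

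View $R_l$ as a subset of $\Z_m^{n-2}$ of density at most $1/2$. No line in $\partial R_l$ is clean, so $|\partial R_l|\le t$. Every line in $R_l$ meets $S$, because $\psi$ is not constant on it. Thus $|R_l|\le|S|$, and if $R_l\ne\varnothing$ then
\[
\ln(m^{n-2}/|R_l|)\ge\max\{\ln2,\ \Lambda-1-\ln m\}=\Omega(\Lambda).
\]
Lemma~\ref{lem:vertex} therefore gives $|R_l|=O(t\sqrt{n/\Lambda})$.

A line that meets both $S$ and $Y\setminus S$ either is not clean or belongs to some $R_l$. By Lemma~\ref{lem:edge}(i),
\[
|S|\Lambda=O\Bigl(nt+\sum_l|R_l|\Bigr)=O\bigl(nt\sqrt{n/\Lambda}\bigr).
\]
Hence $t=\Omega(|S|(\Lambda/n)^{3/2})=\Omega(\Phi(m|S|))$, and the lemma follows because $\Phi$ is increasing.
\end{proof}

\begin{proposition}[Stability]\label{prop:stability}
Let $n\ge3$, let $K$ be a proper assignment, and let $s$ be the minimum of $|K\mathbin\triangle J|$ over ground states $J$. Then $t(K)=\Omega(\Phi(s))$. In particular, $s=O(n^{3/2}t(K))$.
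\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:onecolor} to each $K_i$. By subadditivity, this gives an assignment $J$, whose color sets have the form $J_{\sigma,c}$, with $t(K)=\Omega(\Phi(|K\mathbin\triangle J|))$. If $\iota(J)=0$, we are done.

Otherwise $\iota(J)\ge M/m^q$, since $\ell_J$ factors through a homomorphism $\Z_m^n\to\Z_m^q$. Then one of $\iota(K)$ and $|K\mathbin\triangle J|$ is at least $M/(2m^q)$. In either case $t(K)=\Omega(Mn^{-3/2})=\Omega(\Phi(qM))$.
\end{proof}

\subsection{Counting in sparse containers}
Let $\eta:=1/(4q^3)$. An assignment $W$ is \emph{sparse} if $H[W]$ has maximum degree at most $\eta n$. As in~\cite[Section~4.1]{Li}, we play supersaturation against a matching.

\begin{lemma}\label{lem:sparse}
There is $c_1>0$ such that every sparse $W$ has a proper subassignment $K$ and an integer $E(W)\ge q\alpha-|W|$ with the following properties.
\begin{enumerate}
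\item[(i)] At most $\Pi e^{-c_1E(W)}$ colorings are contained in $W$.
\item[(ii)] Every coloring $f\subseteq W$ satisfies $t(K)+|f\setminus K|\le E(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal matching in $H[W]$, with $\nu$ edges, and obtain $K$ from $W$ by deleting its endpoints. Put
\[
u=q\alpha-|W|,\qquad E(W)=u+\iota(W)+5\nu.
\]
Then $t(K)\le u+\iota(W)+4\nu$. A coloring contains at most one end of each matching edge, so (ii) holds.

For (i), we may assume that no list of $W$ is empty. A set of $k+h$ vertices of the cycle $\Z_m$ spans at least $h$ edges. Summing over all lines and colors gives
\[
n|W|\le nq\alpha+e(H[W])\le nq\alpha+2\nu\eta n.
\]
Thus $u':=u+2\eta\nu\ge0$.

At least $\nu/q$ of the matching edges have the same color $i$, and these correspond to disjoint edges of $G$. Choose a color for each vertex from its list, uniformly and independently. Each of these edges receives color $i$ at both ends with probability at least $q^{-2}$, independently of the others. So $W$ contains at most $e^{-\nu/q^3}\prod_x\ell_W(x)$ colorings. By~\eqref{eq:concave}, this is at most
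\[
\Pi\exp\bigl(-\beta u-c_0\iota(W)-\nu/q^3\bigr)\le\Pi\exp\bigl(-\beta u'-c_0\iota(W)-\nu/(2q^3)\bigr).
\]
Since $E(W)\le u'+\iota(W)+5\nu$, part (i) follows.
\end{proof}

\subsection{From certificates to containers}
A \emph{frame} is a pair $(X,b)$, where $X$ is an assignment with $|X|=q\alpha$ and $\iota(X)=0$, and $|X\mathbin\triangle K_0|\le b$ for some proper assignment $K_0$. Frames have two useful properties.
\begin{enumerate}
\item[(F1)] At most $(2n+1)b$ elements of $X$ have a neighbor in $X$.
\item[(F2)] At most $8mb$ elements outside $X$ have fewer than $3n/4$ neighbors in $X$.
\end{enumerate}
Property (F1) holds because every edge inside $X$ meets $X\setminus K_0$. For (F2), call a line of $H$ \emph{irregular} if $X$ does not meet it in a translate of $P$. On such a line, either $X$ differs from $K_0$, or $K_0$ has fewer than $k$ elements. So each direction has at most $2b$ irregular lines. An element counted in (F2) lies on more than $n/4$ irregular lines, and (F2) follows by double counting.

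Fix a linear order on $V\times[q]$. The \emph{certificate} $T$ of a coloring $f$ is built greedily, in the manner of Sapozhenko~\cite{Sap}. Start with $T=\varnothing$. While some element of $f$ has at least $n/2$ neighbors in $X\setminus N(T)$, add the first such element to $T$. At the end, put
\[
F:=X\cap N(T),\qquad S:=\{u\notin X:u\text{ has fewer than }n/2\text{ neighbors in }X\setminus F\}.
\]
These sets depend only on $X$ and $T$, and
\begin{equation}\label{eq:cert}
f\subseteq(X\setminus F)\cup S,\qquad|T|\le2|F|/n,\qquad|S|\le8|F|+8mb.
\end{equation}
The last bound holds because an element of $S$ that is not counted in (F2) has more than $n/4$ neighbors in $F$.

\begin{lemma}[Transfer]\label{lem:transfer}
There are $C_1,c_2>0$ such that the following holds for large $n$. Let $(X,b)$ be a frame, let $n^2\le\tau\le b$, and let $\lambda\ge\ln n$ satisfy $\lambda b/n\le c_2\tau$. Let $\cF$ be a set of colorings such that:
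\begin{enumerate}
\item[(a)] $|f\setminus X|\le b$ for all $f\in\cF$;
\item[(b)] $t(K)+|f\setminus K|\ge\tau$ for all $f\in\cF$ and all proper $K$ with $|K\setminus X|\le C_1b$;
\item[(c)] for every real $h\ge b/n$, the members of $\cF$ have at most $e^{\lambda h}$ distinct certificates of size at most $h$.
\end{enumerate}
Then $|\cF|\le\Pi e^{-c_2\tau}$.
\end{lemma}
\begin{proof}
Choose $C_0\ge\max\{8m,4q\}$ so large that $\ln(9ez)\le z/(4q^2)$ for all $z\ge C_0$, and put $C_1=9C_0$. The constant $c_2$ is chosen last, sufficiently small. We split $\cF$ according to $g:=|F|$.

\medskip\noindent\textbf{Case 1: $g\ge C_0b$.}
Fix $T$. By~\eqref{eq:cert} we have $|S|\le9g$. So by (a), the number of choices for $f\setminus X\subseteq S$ is at most
\[
(9eg/b)^b\le e^{g/(4q^2)}.
\]
Fix one choice. The set $F$ lies above at least $g/q$ vertices of $G$, and at least $g/q-b\ge3g/(4q)$ of them carry no defect. Each of these must avoid a color of its list in $X$. Hence there are at most $\Pi e^{-3g/(4q^2)}$ ways to complete $f$.

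By (c) and~\eqref{eq:cert}, the number of certificates with a given $g$ is at most $e^{2\lambda g/n}\le e^{2c_2g}\le e^{g/(4q^2)}$. Summing over $g\ge C_0b\ge\tau$, we find $O(\Pi e^{-\tau/(4q^2)})$ colorings in this case.

\medskip\noindent\textbf{Case 2: $g<C_0b$.}
By (c), at most $e^{2\lambda C_0b/n}\le e^{2C_0c_2\tau}$ certificates occur. Fix one, and put $W_0=(X\setminus F)\cup S$. Then $|S|\le C_1b$, so $|W_0|\le q\alpha+C_1b$. By (F1), the set $U$ of non-isolated vertices of $H[W_0]$ has size at most $6C_1nb$.

Given $f$, we run the Kleitman--Winston procedure from $W=W_0$ and $T'=\varnothing$. While $H[W]$ has a vertex of degree more than $\eta n$, take the first such vertex $u$. If $u\in f$, add $u$ to $T'$ and delete its neighbors from $W$. Otherwise delete $u$ from $W$. The final $W$ is sparse, contains $f$, and is determined by $W_0$ and the set $T'\subseteq U$.

Write $E=E(W)$. The assignment $K$ from Lemma~\ref{lem:sparse} satisfies $K\setminus X\subseteq S$. So (b) and Lemma~\ref{lem:sparse}(ii) give $E\ge\tau$. Also,
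\[
E\ge q\alpha-|W|\ge\eta n|T'|-C_1b.
\]
Thus $|T'|\le h:=(E+C_1b)/(\eta n)$. Since $|U|\le n^2h$, the number of containers $W$ with a given value of $E$ is at most
\[
(en^2)^h\le n^{3h}\le\exp\bigl(c_1E/2+3C_1c_2\tau/\eta\bigr).
\]
Here we used $b\ln n/n\le c_2\tau$. By Lemma~\ref{lem:sparse}(i), the number of colorings in this case is at most
\[
\Pi\exp\bigl((2C_0+3C_1/\eta)c_2\tau\bigr)\sum_{E\ge\tau}e^{-c_1E/2}=O(\Pi e^{-c_1\tau/4}).
\]
Since $\tau\ge n^2$ and $c_2$ is small, the two cases sum to at most $\Pi e^{-c_2\tau}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:global}: global phase selection}\label{sec:global}
For a coloring $f$, define
\[
\tau(f):=\min\{t(K)+|f\setminus K|:K\text{ is a proper assignment}\},
\]
and put $\tau_0:=Me^{-\xi}$. If $\tau(f)<\tau_0$, then Proposition~\ref{prop:stability} gives a ground state $J$ with $|f\setminus J|=O(n^{3/2}\tau_0)$, which is at most $a_*$. So it suffices to count the colorings with $\tau(f)\ge\tau_0$.

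Fix an integer $\tau\ge\tau_0$, and let $D=\lceil\xi\rceil$. Partition $V$ into $M/m^D$ copies of $\Z_m^D$ by fixing the last $n-D$ coordinates. We call these copies \emph{blocks}.

Let $\tau(f)=\tau$, and let $K$ attain the minimum. The energy of $K$ is the sum of the energies of its restrictions to the blocks, each computed in dimension $D$. Replace each restriction by a nearest ground state of $\Z_m^D$, and call the resulting assignment $X(f)$. Proposition~\ref{prop:stability} in dimension $D$ gives a constant $C$ with
\[
|X(f)\mathbin\triangle K|\le CD^{3/2}\tau.
\]
Put $b=(C+1)D^{3/2}\tau$. Then $(X(f),b)$ is a frame and $|f\setminus X(f)|\le b$. Since $m\ge3>e$, the number of possibilities for $X(f)$ is at most
\begin{equation}\label{eq:frames}
(m2^D)^{qM/m^D}=\exp\bigl(O(DMm^{-D})\bigr)=e^{o(\tau_0)}.
\end{equation}

Fix one possibility $X$. We apply Lemma~\ref{lem:transfer}, with $\lambda=2\xi$, to the colorings with $\tau(f)=\tau$ and $X(f)=X$. We have just checked (a), and (b) follows from the definition of $\tau(f)$. For (c), let $h\ge b/n\ge\tau_0/n$. Then $qM\le qne^{\xi}h$, so $V\times[q]$ has at most $(eqne^\xi)^h\le e^{\lambda h}$ subsets of size at most $h$. Finally,
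\[
\lambda b/n=O(\xi^{5/2}\tau/n)=O(n^{-1/16}\tau).
\]
The lemma therefore bounds the number of these colorings by $\Pi e^{-c_2\tau}$. Multiplying by~\eqref{eq:frames} and summing over $\tau\ge\tau_0$ gives $\Pi e^{-\Omega(\tau_0)}$. \qed

\section{Polymer models and the cluster expansion}\label{sec:polymer}
A \emph{polymer model} consists of a finite set of polymers $\gamma$, with weights $w(\gamma)\ge0$ and positive integer sizes $|\gamma|$, together with a symmetric \emph{incompatibility} relation $\nsim$ such that $\gamma\nsim\gamma$. Its partition function $\Xi$ is the sum of $\prod w(\gamma)$ over all sets of pairwise compatible polymers.

A \emph{cluster} is a nonempty ordered tuple $\Gamma=(\gamma_1,\dots,\gamma_h)$ whose incompatibility graph on $[h]$ is connected. Its size is $\|\Gamma\|=\sum_i|\gamma_i|$, and its weight is
\[
w(\Gamma)=\frac1{h!}\sum_F(-1)^{e(F)}\prod_iw(\gamma_i),
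\]
where $F$ runs over the connected spanning subgraphs of the incompatibility graph. Put $L_r=\sum_{\|\Gamma\|=r}w(\Gamma)$. We write $\Gamma\nsim\gamma$ if some member of $\Gamma$ is incompatible with $\gamma$.

\begin{theorem}[Koteck\'y--Preiss~\cite{KoP}]\label{thm:KP}
Let $a$ and $g$ be nonnegative functions on the polymers such that
\[
\sum_{\gamma\nsim\gamma_0}w(\gamma)e^{a(\gamma)+g(\gamma)}\le a(\gamma_0)
\]
for every polymer $\gamma_0$. Then $\sum_\Gamma w(\Gamma)$ converges absolutely to $\ln\Xi$. Moreover, with $g(\Gamma)=\sum_ig(\gamma_i)$, every polymer $\gamma_0$ satisfies
\[
\sum_{\Gamma\nsim\gamma_0}|w(\Gamma)|e^{g(\Gamma)}\le a(\gamma_0).
\]
\end{theorem}

\section{Proof of Lemma~\ref{lem:local}: counting within a fixed phase}\label{sec:local}
Fix a ground state $J$ and an integer $r\ge1$, and write $\ell=\ell_J$. All estimates in this section are uniform in $J$.

\subsection{The polymer model}\label{sec:model}
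We use the defect polymers of~\cite{JK}, with their colors recorded. A \emph{defect set} is a proper assignment $B$ that is disjoint from $J$ and has at most one element above each vertex. Its \emph{support} $\overline B$ is its projection to $V$. A defect $(x,i)$ \emph{affects} a vertex $y$ if $y$ is adjacent to $x$ and $i\in J(y)$. Every defect affects at least one vertex on each of the $n$ lines through $x$.

Let $B[y]$ be the set of colors of the defects in $B$ that affect $y$, and put
\[
w(B):=\prod_{x\in\overline B}\frac1{\ell(x)}\prod_{y\notin\overline B}\Bigl(1-\frac{|B[y]|}{\ell(y)}\Bigr).
\]
Since $J$ is proper, exactly $\Pi w(B)$ colorings $f$ satisfy $f\setminus J=B$. Each affected vertex outside $\overline B$ contributes a factor of at most $\delta$ to $w(B)$.

A \emph{polymer} is a nonempty defect set $\gamma$ with $2$-linked support and $|\gamma|\le a_*$. Two polymers are incompatible if their supports are within distance two. Weights multiply over compatible polymers, and we identify a compatible set of polymers with its union. Let $\Xi$ and $L_r(J)$ be the partition function and the cluster terms of this model. Then
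\begin{equation}\label{eq:phase}
|\cF_J|=\Pi\sum_{|B|\le a_*}w(B),
\end{equation}
and every defect set in this sum also appears in $\Xi$.

\subsection{Convergence of the cluster expansion}
For $v\in V$, let $Z_a(v)$ be the total weight of the polymers of size $a$ whose support contains $v$.

\begin{lemma}\label{lem:large}
If $n^3\le a\le a_*$, then $Z_a(v)\le\exp(-\Omega(an^{-15/16}))$.
\end{lemma}
\begin{proof}
Let $\cF$ be the set of colorings $f$ for which $f\setminus J$ is one of these polymers, so $|\cF|=\Pi Z_a(v)$. We apply Lemma~\ref{lem:transfer} to the frame $(J,a)$, with $\lambda=8\ln n$ and $\tau=can^{-15/16}$ for a small constant $c$. Then $n^2\le\tau\le a/2$ and $\lambda a/n=o(\tau)$, and (a) is clear.

To check (b), suppose that $K$ is proper, $|K\setminus J|\le C_1a$, and $t(K)+|f\setminus K|<\tau$. Then $|K\setminus J|\ge a-|f\setminus K|\ge a/2$ and $|J\setminus K|\le|K\setminus J|+t(K)$. Hence
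\[
a/2\le|K\mathbin\triangle J|\le(2C_1+1)a=o(M).
\]
By~\eqref{eq:sep}, $J$ is the ground state nearest to $K$. Since $a\le Me^{-\xi/2}$, Proposition~\ref{prop:stability} gives
\[
t(K)=\Omega(\Phi(a/2))=\Omega\bigl(a(\xi/n)^{3/2}\bigr)=\Omega(an^{-15/16}).
\]
This is a contradiction if $c$ is small.

To check (c), note that $T\subseteq f\setminus J$, because $J$ is proper. Every defect has at least $n$ neighbors in $J$, and fewer than $n/2$ of them lie outside $F$. So every defect is within distance two of $T$, and $\overline T\cup\{v\}$ is $6$-linked. For $h\ge a/n$, the number of certificates of size at most $h$ is therefore at most
\[
\sum_{0\le i\le h}\bigl(e(2n+1)^6\bigr)^i(q+1)^{i+1}\le n^{8h}.\qedhere
\]
\end{proof}

Define
\[
g(\gamma):=\min\{|\gamma|,r+1\}\bigl(n\ln(1/\delta)-4\ln n\bigr)\ge0.
\]

\begin{lemma}\label{lem:converge}
For every $v\in V$, we have $\displaystyle\sum_{\gamma:\,v\in\overline\gamma}w(\gamma)e^{|\gamma|/n+g(\gamma)}=O(n^{-4})$.
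\end{lemma}
\begin{proof}
The sum contains at most $q^a(4en^2)^{a-1}$ polymers of size $a$. Two defects affect at most two common vertices, so such a polymer affects at least $na-a(a-1)$ vertices. At most $a$ of them lie in its support. Hence $w(\gamma)\le\delta^{na-a^2}$.

For $a\le r+1$, the polymers of size $a$ therefore contribute $O(n^{2a-2}n^{-4a})=O(n^{-4})$. For $r+2\le a\le\sqrt n$, they contribute at most
\[
e^{O(a\ln n)}\delta^{na-a^2-(r+1)n}\le e^{O(a\ln n)}\delta^{na/(r+2)-a\sqrt n}=e^{-\Omega(n)}.
\]

Next let $\sqrt n<a\le n^3$. Some color occurs on at least $a/q$ defects of $\gamma$. Let $S$ consist of the vertices of these defects and the vertices they affect, so $|S|\le3n^4$. Lemma~\ref{lem:edge}(ii) gives $na/q\le|S|\log_2|S|$, and so $|S|-a=\Omega(na/\ln n)$. Since $w(\gamma)\le\delta^{|S|-a}$, the polymers of size $a$ contribute at most
\[
\exp\bigl(O(a\ln n)+O(n)-\Omega(na/\ln n)\bigr)=e^{-\Omega(n)}.
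\]

Finally, by Lemma~\ref{lem:large}, the sizes $a>n^3$ contribute at most
\[
\sum_{a>n^3}\exp\bigl(a/n+O(n)-\Omega(an^{-15/16})\bigr)=e^{-\Omega(n^2)}.\qedhere
\]
\end{proof}

At most $5n^2|\gamma_0|$ vertices are within distance two of the support of a polymer $\gamma_0$. So Lemma~\ref{lem:converge} verifies the hypothesis of Theorem~\ref{thm:KP} with $a(\gamma)=|\gamma|/n$.

\subsection{Deduction of Lemma~\ref{lem:local}}
Every cluster is incompatible with one of the at most $qM$ polymers of size one. Also, $e^{-g(\Gamma)}\le(n^4\delta^n)^{r+1}$ whenever $\|\Gamma\|>r$. Theorem~\ref{thm:KP} thus gives
\begin{equation}\label{eq:trunc}
\ln\Xi=L_1(J)+\dots+L_r(J)+O(\eps_r).
\end{equation}
Summing Lemma~\ref{lem:converge} over $v$ gives
\begin{equation}\label{eq:tails}
\sum_{|\gamma|\ge h}w(\gamma)e^{|\gamma|/n}=O\bigl(Mn^{4h-4}\delta^{hn}\bigr)\qquad(1\le h\le r+1).
\end{equation}
Taking $h=1$, we see that the defect sets with $|B|>a_*$ contribute to $\Xi$ at most
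\[
e^{-a_*/n}\prod_\gamma\bigl(1+w(\gamma)e^{|\gamma|/n}\bigr)\le\exp\bigl(-a_*/n+O(M\delta^n)\bigr)\le e^{-a_*/(2n)}.
\]
As $\Xi\ge1$, the formula for $|\cF_J|$ follows from~\eqref{eq:phase} and~\eqref{eq:trunc}.

For the second assertion, take $r=r_0$ and write $L_1=L_1(J)$. By the last estimate, the defect set of a uniform $f\in\cF_J$ is within total variation distance $o(1)$ of a random compatible set $B$ chosen with probability $w(B)/\Xi$. The probability that $B$ includes a polymer $\gamma$ equals $w(\gamma)$ times the probability that $B$ includes no polymer incompatible with $\gamma$. It therefore lies between $(1-|\gamma|/n)w(\gamma)$ and $w(\gamma)$. Similarly, two distinct polymers $\gamma,\gamma'$ both appear with probability at most $w(\gamma)w(\gamma')$.

It follows that the number of polymers of size one has mean $(1+O(1/n))L_1$ and variance at most $L_1+2L_1^2/n$. By Chebyshev's inequality, it is $(1+o(1))L_1$ with high probability. By~\eqref{eq:tails} with $h=2$, the expected number of defects in larger polymers is $O(n^5M\delta^{2n})=o(L_1)$. By~\eqref{eq:tails} with $h=r_0+1$, the expected number of polymers of size more than $r_0$ is $o(1)$. Markov's inequality completes the proof. \qed

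\section{Proof of Lemma~\ref{lem:compare}: comparing phases}\label{sec:compare}
\subsection{The structure of ground states}

\begin{lemma}\label{lem:classify}
Let $J$ be a ground state. If $m\mid q$, then $\ell_J\equiv j$ and the colors split into full groups. If $m\nmid q$, then $\ell_J(x)$ is a nonconstant function of $\sigma\cdot x$ for some slope $\sigma$, and the colors whose slope is not $\sigma$ split into full groups.
\end{lemma}
\begin{proof}
Write $\ell_J(x)=\sum_{\sigma\in\Sigma}h_\sigma(\sigma\cdot x)$, where $h_\sigma$ counts the colors of slope $\sigma$ in the list. On every line the list sizes sum to $qk$. So $\ell_J\equiv j$ if $m\mid q$, while $\ell_J$ is nonconstant on every line if $m\nmid q$.

Suppose that $m\nmid q$, and put $u_y(z)=\ell_J(y,z)$ for $y\in\Z_m^{n-1}$. On a plane in directions $l$ and $n$, the function $\ell_J$ is the sum of an integer-valued function of $x_n+x_l$ and an integer-valued function of $x_n-x_l$. These two arguments vary independently, and $\ell_J$ takes only two consecutive values. So one of the two functions is constant. Hence, along each line of $\Z_m^{n-1}$, every step translates $u_y$ by the same amount, either $+1$ or $-1$.

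Let $p\ge3$ be the least period of $u_0$, so $p$ divides $m$. We can write $u_y(z)=u_0(z+\varphi(y))$ with $\varphi(y)\in\Z_p$. The function $\varphi$ has a constant increment $\pm1$ along each line. As in the proof of Lemma~\ref{lem:onecolor}, adjacent parallel lines have the same increment, since $p$ is odd and adjacent points have different values. Thus $\varphi$ is linear, and $\ell_J(x)=u_0(\sigma\cdot x)$ for a slope $\sigma$.

Now let $\sigma'$ be any slope if $m\mid q$, and any slope other than $\sigma$ if $m\nmid q$. For uniform $x$, the forms given by distinct slopes are pairwise independent. So the covariance of $h_{\sigma'}(\sigma'\cdot x)$ with $\ell_J(x)$ equals the variance of $h_{\sigma'}$, and it also equals zero. Thus $h_{\sigma'}$ is constant. If $q'$ colors have slope $\sigma'$, then exactly $q'-h_{\sigma'}(s)-h_{\sigma'}(s+1)$ of their translates of $P$ miss both $s$ and $s+1$. This number does not depend on $s$. Hence all shifts occur equally often among these colors.
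\end{proof}

If $m\mid q$, let $\sigma$ be the slope of any one color. In both cases, obtain $J^*$ from $J$ by giving every color the slope $\sigma$ and keeping its shift. A full group contributes exactly $k$ colors to every list, whatever its slope. So $\ell_{J^*}=\ell_J$, and $J^*$ is an aligned ground state.

We will use one more fact about a full group of slope $\sigma'$. Let $e_l$ denote the $l$th unit vector. At each vertex $x$, exactly $k+1$ colors of the group are missing from $J(x)$. For each $\epsilon\in\{\pm1\}$, one of them gives a defect that affects exactly the $n$ vertices $x+\epsilon\sigma'_le_l$, $l\in[n]$. We call this the \emph{light defect of sign $\epsilon$}. The other $k-1$ colors give defects that affect all $2n$ neighbors of $x$.

\subsection{The first term}
The term $L_1(J)$ is the total weight of the single defects.

Let $J(x)=A_{\sigma\cdot x}$ be aligned, and let $\sigma\cdot x=s$. Of the $q-\ell_s$ colors outside $A_s$, exactly $p_{s-1}$ lie in $A_{s+1}$ but not in $A_{s-1}$, and exactly $p_s$ lie in $A_{s-1}$ but not in $A_{s+1}$. The rest lie in both. This gives~\eqref{eq:L1} and the bound $L_1(J)=O((m\delta)^n)$.

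If $m\mid q$, then the description of full groups gives the formula for $L_1(J)$ in (iii), for every ground state. If $m\nmid q$, then $s\mapsto\ell_s$ is nonconstant. Since $m$ is odd, there is $s$ with
\begin{equation}\label{eq:step}
\ell_{s-1}=j+1,\qquad\ell_{s+1}=j.
\end{equation}
For this $s$ we have $\theta_{s-1}=\delta$ and $p_s=p_{s-1}+1\ge1$. Hence $L_1(J)\ge m^{n-1}\delta^n/q$, which proves (i).

For (ii), let $m\nmid q$, and define $\ell_s$ and $\theta_s$ from $J^*$. The colors of slope $\sigma$ contribute equally to $L_1(J)$ and $L_1(J^*)$. A full group whose slope differs from $\sigma$ in $d$ coordinates contributes
\[
m^{n-1}\sum_s\frac1{\ell_s}\Bigl(\theta_{s+1}^{n-d}\theta_{s-1}^d+\theta_{s-1}^{n-d}\theta_{s+1}^d+(k-1)\theta_{s-1}^n\theta_{s+1}^n\Bigr),
\]
where $0^0=1$. If $1\le d\le n-1$, then replacing its slope by $\sigma$ increases this by
\[
m^{n-1}\sum_s\frac1{\ell_s}\bigl(\theta_{s-1}^d-\theta_{s+1}^d\bigr)\bigl(\theta_{s-1}^{n-d}-\theta_{s+1}^{n-d}\bigr).
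\]
Every summand is nonnegative. Let $\delta'=1-1/j<\delta$. The summand for the $s$ in~\eqref{eq:step} is at least $\delta^n(1-\delta'/\delta)^2/q$. This proves (ii).

\subsection{The second term}
For distinct defects $u,u'$, let $w(u,u')$ be the weight of $\{u,u'\}$ if this is a defect set, and $0$ otherwise. Listing the clusters of size two gives
\begin{equation}\label{eq:L2}
L_2(J)=-\frac12\sum_uw(u)^2+\sum_{\{u,u'\}}\bigl(w(u,u')-w(u)w(u')\bigr),
\end{equation}
where the second sum is over pairs of distinct defects whose vertices are within distance two.

Let $m\mid q$, so $\ell_J\equiv j\ge2$ and $\delta=1-1/j$. Fix a partition of the colors into full groups. The terms of~\eqref{eq:L2} that involve only one group have a sum that does not depend on its slope, by reflection symmetry. So consider two groups, with slopes $\sigma'$ and $\sigma''$ that differ in $d$ coordinates, where $0\le d\le n-1$. The pairs in which some defect is not light contribute $O(n^2M\delta^{3n})$.

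Fix signs $\epsilon',\epsilon''$, and put $v'_l=\epsilon'\sigma'_le_l$ and $v''_l=\epsilon''\sigma''_le_l$. Call a coordinate $l$ \emph{opposed} if $v'_l=-v''_l$, and let $\omega$ be the number of opposed coordinates. Let $u$ and $u'$ be the light defects of the two groups with these signs, at vertices $x$ and $y$. Each has weight $\delta^n/j$.

If $x=y$, then $w(u,u')=0$. If $x\ne y$, then
\[
w(u,u')=w(u)w(u')\,\kappa^{a}\delta^{-b},\qquad\kappa:=\frac{1-2/j}{\delta^2}=1-\frac1{(j-1)^2}.
\]
Here $a$ is the number of vertices affected by both defects, and $b$ is the number of vertices in $\{x,y\}$ that are affected by the other defect. We fix $x$ and sum $w(u,u')/(w(u)w(u'))-1$ over $y$.

Suppose first that $y-x$ is nonzero in exactly two coordinates $l$ and $l'$. Then $b=0$, and $a$ counts how many of the vectors $v'_l-v''_{l'}$ and $v'_{l'}-v''_l$ equal $y-x$. These two vectors coincide exactly when both $l$ and $l'$ are opposed. So the pair $\{l,l'\}$ contributes $\kappa^2-1=2(\kappa-1)+(\kappa-1)^2$ if both are opposed, and $2(\kappa-1)$ otherwise.

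The vertices $y\ne x$ on the line through $x$ in direction $l$ contribute an amount that depends only on whether $l$ is opposed. The vertex $y=x$ contributes $-1$. So the sum over $y$ equals
\[
z_0+z_1\omega+(\kappa-1)^2\binom\omega2,
\]
where $z_0$ and $z_1$ do not depend on the slopes or the signs.

Over the four choices of signs, $\omega$ equals $d$ twice and $n-d$ twice. Also $\binom d2+\binom{n-d}2=\binom n2-d(n-d)$. Summing over $x$, we find that the two groups contribute
\[
z_2-\frac{2d(n-d)}{j^2(j-1)^4}\,M\delta^{2n}+O(n^2M\delta^{3n}),
\]
where $z_2$ does not depend on the slopes. In $J^*$, every pair of groups has $d=0$. If $J$ is not aligned, then some pair has $d(n-d)\ge n-1$. Hence $L_2(J^*)-L_2(J)=\Omega(nM\delta^{2n})$, which proves (iii). \qed

\subsection{Proof of Corollary~\ref{cor:examples}}
In all three cases $\delta=1/2$.

For $m=3$ we have $r_0=1$, and a dominant pattern is an ordered partition of $[q]$ into three nearly equal parts. For $q=4$ there are $36$ of these, and~\eqref{eq:L1} gives $L_1=4\cdot3^{n-1}2^{-n}$. For $q=5$ there are $90$, and $L_1=6\cdot3^{n-1}2^{-n}$.

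For $(m,q)=(5,3)$ we have $r_0=2$. There are $30$ dominant patterns, obtained from
\[
(A_0,\dots,A_4)=(\{1,2\},\{3\},\{1\},\{2\},\{3\})
\]
by rotating and by permuting the colors. Take $\sigma=(1,\dots,1)$. Only two kinds of defects occur in polymers of size at most two with positive weight: color $2$ at a vertex with $\sigma\cdot x=1$, and color $1$ at a vertex with $\sigma\cdot x=4$. There are $5^{n-1}$ of each kind, all of weight $2^{-n}$. So $L_1=(5/2)^{n-1}$.

Two defects of the same kind are within distance two when they differ by $e_l-e_{l'}$ with $l\ne l'$. They then affect one common vertex and have joint weight $2\cdot4^{-n}$. Two defects of different kinds are within distance two when the first exceeds the second by $e_l+e_{l'}$ with $l\le l'$. They then empty a list and have joint weight $0$. By~\eqref{eq:L2},
\[
L_2=5^{n-1}4^{-n}\Bigl(-1+n(n-1)-\frac{n(n+1)}2\Bigr)=\frac{n^2-3n-2}{10}\,(5/4)^n.
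\]
The corollary now follows from Theorem~\ref{thm:count}. \qed

\section{Concluding remarks}
The theorem of Jenssen and Keevash covers weighted homomorphisms from an even torus to any fixed graph. We have settled the odd case for uniform colorings, and we do not treat general target graphs. Our argument uses the fact that, in a dominant pattern, every color occupies a maximum independent set of the cycle. A general target would need a replacement for Proposition~\ref{prop:stability}. It would be interesting to know whether the number of ground states is always $2^{O(n)}$, and for which targets the aligned ones dominate.

We also do not know the best exponent in Lemma~\ref{lem:onecolor}. Does every independent set $I$ of $\Z_m^n$ lie within distance $O(\sqrt n\,(\alpha-|I|))$ of a maximum independent set? Our proof gives $n^{3/2}$ in place of $\sqrt n$.

\end{document}
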